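# A Short Proof of Exact Recovery for Subspace Phase Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Dong and Wang showed that their Subspace Phase Retrieval (SPR) algorithm, run on four disjoint blocks of complex Gaussian samples, recovers a sparse signal exactly after one iteration. We give a short proof of this theorem that uses neither landscape analysis nor truncation. One lower bound on the loss handles both least-squares steps, and unitary invariance handles the matching step. The proof removes the term $\sqrt{k}\log^3 n$ from the sampling condition. It also supplies an entrywise estimate that is missing from the original argument.

**Index Terms:** Sparse phase retrieval, support recovery, lower isometry, unitary invariance.

## I. Introduction

Sparse phase retrieval asks for a vector $x\in\mathbb C^n$ with at most $k$ nonzero entries, given the magnitudes

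$$y_i=|a_i^*x|,\qquad i=1,\dots,m. \tag{1}$$

For real Gaussian sampling vectors, on the order of $k\log(en/k)$ samples determine $x$ stably [2]. The classical guarantees for efficient algorithms need on the order of $k^2\log n$ samples or more [3], [4]. Fewer suffice when a few entries carry much of the energy [5], [6].

Xu, Dong and Wang [1] measure this concentration by

$$\bar s=\min\{|S|:\ \|x_S\|^2\ge 0.999\|x\|^2\}. \tag{2}$$

Their main theorem [1, Thm. 4] assumes that the smallest nonzero entry satisfies $|x_{\min}|=\Omega(\|x\|/\sqrt k)$. It states that SPR returns $x$ up to a global phase, with probability at least $1-c/m$, once

$$m\ge C\max\{\bar s^2\log(n/\bar s),\ k\log^3k,\ k\log n,\ \sqrt k\log^3 n\}. \tag{3}$$

There, as here, the theorem is proved for the partitioned form of SPR [1, Alg. 3], in which each operation uses fresh samples.

Most of the proof in [1] adapts the landscape analysis of Sun, Qu and Wright [7]. It divides a coordinate subspace into four regions, proves a gradient or curvature estimate on each, and checks the covering by means of four further regions. A separate truncation argument controls the gradient. The landscape theorem of [7] was later sharpened in [8] and given a much shorter proof by McRae [9]. That theorem covers the last step of SPR, where the subspace contains $x$. In the first estimation step the subspace need not contain $x$, and an entrywise bound is required. We know of no proof of [1, Thm. 4] other than the original.

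Our proof runs as follows.

- **Estimation.** To locate a minimizer, it is enough to bound the loss from below everywhere and from above at one point. Averages of nonnegative variables have Gaussian lower tails, so a crude net gives the lower bound. Completing a square then locates the minimizer. The same lower bound gives exact recovery in the last step.

- **Matching.** The gradient is a vector in a fixed plane plus a conditionally Gaussian vector, so only a few scalar averages need to concentrate. The estimate itself is small on every false index because its error points in a uniformly random direction.

- **Initialization.** We keep the union bound of [1], after centering the scores.

The individual tools are known. Lower isometry bounds appear in [7], [9], and their use for least-squares phase retrieval in [2], [10]. The lower-tail inequality is Maurer's [11]. Isotropy of the estimation error under Gaussian design is used in [12], and conditional Gaussianity of gradient entries in [4]. The comparison of the gradient with its mean is from [1]. Our contribution is to combine these tools so that the geometric analysis is not needed.

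Section II states the algorithm and the results, and Section III contains the whole proof. Section IV discusses its scope, and Section V concludes. The Appendix, which the proof does not use, shows that local minimizers may replace global ones.

## II. Recovery via SPR

### A. Preliminaries

Let $n\ge2$ and $1\le k\le n$. The $a_i$ are independent with law $\mathcal{CN}(0,I_n)$, and $a_{il}$ is the $l$th entry of $a_i$. The signal $x\neq0$ is fixed, and its support $T$ has size at most $k$. By scaling we take $\|x\|=1$ throughout.

We write $\mathbb C^S$ for the vectors supported in $S$, and $x_S$ for the projection of $x$ onto $\mathbb C^S$. The set $\mathcal C(v,k)$ indexes the $k$ entries of $v$ of largest modulus, with ties broken by any fixed rule. The imaginary unit is $\mathrm j$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute, except that they may depend on the parameters $\gamma$ and $\delta$ below.

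For a block of $N$ samples, the loss and its Wirtinger gradient are

$$f(z)=\frac1{2N}\sum_{i=1}^N\big(|a_i^*z|^2-y_i^2\big)^2,\qquad \nabla f(z)=\frac1N\sum_{i=1}^N\big(|a_i^*z|^2-y_i^2\big)(a_i^*z)\,a_i .$$

For Hermitian $H$, diagonalizing $H$ shows that $\mathbb E[(a^*Ha)aa^*]=H+(\operatorname{tr}H)I$. Hence

$$Q(H):=\mathbb E(a^*Ha)^2=\|H\|_F^2+(\operatorname{tr}H)^2, \tag{4}$$

$$F(z):=\mathbb Ef(z)=\tfrac12Q(zz^*-xx^*)=\|z\|^4-\|z\|^2+1-|x^*z|^2, \tag{5}$$

$$G(z):=\mathbb E\nabla f(z)=(2\|z\|^2-1)z-(x^*z)x. \tag{6}$$

### B. The SPR algorithm

Take four disjoint blocks of $N=\lfloor m/4\rfloor$ samples, and let $f_r$ be the loss of block $r$. The partitioned algorithm [1, Alg. 3] is:

1. **Initialization.** On block 1, compute $Z_l=\frac1N\sum_i y_i|a_{il}|$ for each $l$, and set $S^0=\mathcal C(Z,k)$.
2. **Estimation.** Let $x^0$ minimize $f_2$ on $\mathbb C^{S^0}$.
3. **Matching.** Set $S^1=S^0\cup\mathcal C(\nabla f_3(x^0),k)$.
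4. **Estimation.** Output a minimizer $x^1$ of $f_4$ on $\mathbb C^{S^1}$.

### C. Main Results

The first result concerns step 1, and the second concerns steps 2–4.

**Theorem 1 (Initialization).** *If $N\ge C\bar s^2\log(en/\bar s)$, then $\|x_{S^0}\|^2>9/10$ with probability at least $1-c/N$.*

**Theorem 2 (Non-initial steps).** *Suppose that $|x_l|\ge\gamma/\sqrt k$ for all $l\in T$, where $0<\gamma\le1$. Let $S^0$ be a fixed set of size $k$ with $\|x_{S^0}\|^2\ge 9/10$. If $N\ge C\max\{k\log^3N,\ k\log n\}$, then with probability at least $1-c/N$ we have $x^1=e^{\mathrm j\phi}x$ for some $\phi$.*

Together they give the theorem of [1], with the last term of (3) removed.

**Theorem 3 (Overall guarantee).** *Suppose that $|x_{\min}|\ge\gamma\|x\|/\sqrt k$ and*

$$m\ge C\max\{\bar s^2\log(n/\bar s),\ k\log^3k,\ k\log n\}. \tag{7}$$

*Then, with probability at least $1-c/m$, the algorithm returns $x^1=e^{\mathrm j\phi}x$ for some $\phi\in[0,2\pi)$. The constants $C,c$ depend only on $\gamma$.*

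## III. Analysis

We may assume that $N$ exceeds any given constant, since otherwise the bound $1-c/N$ is empty.

### A. Proof of Theorem 1

We use the classical envelope correlation formula [13, Ch. 2]. If $\xi,\xi'$ are jointly circular standard complex Gaussians with $|\mathbb E\xi\bar\xi'|^2=t$, then

$$\mathbb E|\xi||\xi'|=\frac\pi4+\varphi(t),\qquad \varphi(t)=\frac\pi4\sum_{p\ge1}\binom{1/2}{p}^2t^p .$$

The coefficients are nonnegative, and $\varphi(1)=1-\pi/4$. Therefore

$$\tfrac{\pi}{16}\,t\le\varphi(t)\le(1-\tfrac\pi4)\,t\qquad(0\le t\le1). \tag{8}$$

Put $W_l=\frac1N\sum_iy_i(|a_{il}|-\sqrt\pi/2)$. The $W_l$ differ from the $Z_l$ by a common shift, and $\mathbb EW_l=\varphi(|x_l|^2)$.

Fix a set $I$ of size $\bar s$. The sum $\sum_{l\in I}W_l$ is an average of $N$ independent copies of

$$y_1\sum_{l\in I}\big(|a_{1l}|-\sqrt\pi/2\big).$$

The two factors have subgaussian norms at most $C$ and $C\sqrt{\bar s}$, so the product has subexponential norm at most $C\sqrt{\bar s}$. By Bernstein's inequality, $\sum_{l\in I}W_l$ is within $10^{-3}$ of its mean except with probability $2e^{-cN/\bar s}$ (see [14, Secs. 2.6–2.8] for these facts).

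There are at most $(en/\bar s)^{\bar s}$ such sets. By the hypothesis on $N$, the estimate holds for all of them except with probability $2e^{-cN/(2\bar s)}$. This is at most $C/N$, because $\bar s\le\sqrt N$.

Since $\bar s\le k$, some $I\subseteq S^0$ maximizes $\sum_{l\in I}W_l$ among sets of size $\bar s$. Comparing $I$ with a set that attains (2), and using (8), gives

$$(1-\tfrac\pi4)\|x_I\|^2\ge0.999\cdot\tfrac{\pi}{16}-0.002 .$$

Thus $\|x_{S^0}\|^2\ge\|x_I\|^2>9/10$. ∎

### B. Proof of Theorem 2

We begin with two elementary lemmas.

**Lemma 1 (Scalar averages).** *Let $X_1,\dots,X_N$ be i.i.d. real variables with $\mathbb EX_1^4\le K^4$, and let $\bar X$ be their average. Then $|\bar X-\mathbb EX_1|\le4K\sqrt{\log N/N}$ with probability at least $1-36/N$.*

*Proof.* Take $K=1$. Let $(X_i')$ be an independent copy, and put $Y_i=X_i-X_i'$. Since $\mathbb EY_i^2\le2$ and $\mathbb EY_i^4\le16$, Chebyshev's inequality gives $\sum Y_i^2\le3N$ except with probability $16/N$.

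Given the $|Y_i|$, the signs of the $Y_i$ are independent and uniform. Hoeffding's inequality then gives

$$\mathbb P\big(|\bar X-\bar X'|>\sqrt{6\log N/N}\big)\le18/N .$$

Independently of $\bar X$, we have $|\bar X'-\mathbb EX_1|\le\sqrt{2/N}$ with probability at least $1/2$. The claim follows, since $\sqrt6+\sqrt2<4$. ∎

**Lemma 2 (Lower isometry).** *Let $a_1,\dots,a_N$ be i.i.d. $\mathcal{CN}(0,I_d)$ with $d\le N$. With probability at least $1-2/N$, every Hermitian $H$ of rank at most two satisfies*

$$\frac1N\sum_i(a_i^*Ha_i)^2\ge\Big(1-C\sqrt{d\log N/N}\Big)Q(H). \tag{9}$$

*Proof.* Write the left side as $L(H)^2$, so that $L$ is a seminorm. By homogeneity it suffices to treat the set $\mathcal H$ of such matrices with $Q(H)=1$. Their eigenvalues lie in $[-1,1]$.

Fix $H\in\mathcal H$ and put $X=(a^*Ha)^2\geq 0$. Then $\mathbb EX=1$ and $\mathbb EX^2\le\mathbb E(|\xi_1|^2+|\xi_2|^2)^4=120$, where $\xi_1,\xi_2$ are independent standard complex Gaussians. For $\lambda>0$ it follows that

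$$\mathbb Ee^{-\lambda X}\le1-\lambda+60\lambda^2\le e^{-\lambda+60\lambda^2}.$$

Chernoff's bound with $\lambda=t/120$ gives $\mathbb P(L(H)^2\le1-t)\le e^{-Nt^2/240}$.

Each $H\in\mathcal H$ has the form $\pm pp^*\pm qq^*$ with $\|p\|,\|q\|\le1$. Covering the two unit balls shows that $\mathcal H$ has an $N^{-2}$-net in Frobenius norm with at most $4(24N^2)^{4d}$ points. Take $t=C\sqrt{d\log N/N}$. Except with probability $1/N$, we then have $L\ge1-t$ on the whole net.

By Markov's inequality, $\frac1N\sum\|a_i\|^4\le Nd(d+1)\le2N^3$ except with probability $1/N$. On that event $L(M)\le\sqrt{2N^3}\,\|M\|_F$ for all Hermitian $M$. Hence $L\ge1-t-\sqrt{2/N}$ on $\mathcal H$, which implies (9). ∎

#### 1) Estimation

**Proposition 1.** *Let $0<\delta\le1/8$. Fix $S$ with $|S|=k$ and $\rho:=\|x_S\|^2\in[9/10,1)$. If $N\ge Ck\log^3N$, then with probability at least $1-c/N$, the loss $f$ has a minimizer on $\mathbb C^S$, and every minimizer $z$ satisfies*

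$$\|z\|^2\le\tfrac32,\qquad |x^*z|\ge\tfrac12,\qquad |z_l|\le\delta/\sqrt k\quad\text{for all } l\notin T. \tag{10}$$

*Proof.* Let $V=\mathbb C^S\cap x^\perp$, which has dimension $k-1$. For $z\in\mathbb C^S$, let $v$ be the projection of $z$ onto $V$. Then $|x^*z|^2=\rho(\|z\|^2-\|v\|^2)$. With $\tau=(1+\rho)/2$, formula (5) becomes

$$F(z)=1-\tau^2+(\|z\|^2-\tau)^2+\rho\|v\|^2. \tag{11}$$

So $F$ attains its minimum $F_\star=1-\tau^2$ on $\mathbb C^S$ at $z_\star=\sqrt{\tau/\rho}\,x_S$.

*Step 1: location.* Let $\varepsilon=C_1\sqrt{k\log N/N}$, with $C_1$ a large absolute constant. The hypothesis on $N$ ensures that $\varepsilon\le\delta^2/(10\log N)$.

Apply Lemma 2 on $\mathbb C^{S\cup T}$, and Lemma 1 to $f(z_\star)$. Except with probability $c/N$,

$$f\ge(1-\varepsilon)F\ \text{ on }\mathbb C^S,\qquad f(z_\star)\le F_\star+\varepsilon .$$

Thus $f$ is coercive on $\mathbb C^S$ and has a minimizer. Any minimizer $z$ satisfies $F(z)\le(F_\star+\varepsilon)/(1-\varepsilon)\le F_\star+4\varepsilon$. By (11),

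$$\big|\|z\|^2-\tau\big|\le2\sqrt\varepsilon\le0.1,\qquad\|v\|^2\le5\varepsilon\le0.01 .$$

The first two bounds in (10) follow.

*Step 2: uniqueness.* Minimizing $f$ amounts to finding a point of

$$\mathcal K=\{(|a_i^*z|^2)_i:\ z\in\mathbb C^S\}\subset\mathbb R^N$$

nearest to $(y_i^2)_i$. Lebesgue-almost every $w\in\mathbb R^N$ has at most one nearest point in $\mathcal K$ [15]. Indeed, $\operatorname{dist}(\cdot,\mathcal K)^2$ is locally Lipschitz, hence differentiable almost everywhere. At a point $w$ of differentiability, any nearest point $p$ makes the gradient equal to $2(w-p)$.

The set $\mathcal K$ depends only on the entries $a_{il}$ with $l\in S$. Given these entries, $(y_i^2)_i$ has a density, because $\rho<1$. So almost surely any two minimizers $z,z'$ satisfy $a_i^*(zz^*-z'z'^*)a_i=0$ for all $i$. On the event of Step 1, inequality (9) forces $zz^*=z'z'^*$.

*Step 3: isotropy.* Let $\mathcal E$ be the event that the minimizer $z$ exists, is unique up to phase, and has $\|v\|^2\le5\varepsilon$. Steps 1 and 2 give $\mathbb P(\mathcal E)\ge1-c/N$.

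Let $U$ be a Haar unitary on $V$, independent of the samples and extended by the identity on $V^\perp$. Replace every $a_i$ by $Ua_i$. This preserves the law of the samples, the values $y_i$ and the event $\mathcal E$, and it replaces $v$ by $Uv$.

For $l\in S\setminus T$, the $l$th basis vector lies in $V$, so $z_l=v_l$. On $\mathcal E$, therefore, $|z_l|$ is distributed as $\|v\||\theta_1|$, where $\theta$ is an independent uniform unit vector in $\mathbb C^{k-1}$.

For $0\le t<1$ we have $\mathbb P(|\theta_1|^2>t)=(1-t)^{k-2}\le e^{2-kt}$, and the last bound is trivial for $t\ge1$. Hence

$$\mathbb P\big(\mathcal E,\ |z_l|>\delta/\sqrt k\big)\le\exp\Big(2-\frac{\delta^2}{5\varepsilon}\Big)\le\frac{e^2}{N^2}.$$

Sum this over the at most $k\le N$ indices of $S\setminus T$. Since $z_l=0$ for $l\notin S$, the last bound in (10) follows. ∎

#### 2) Matching

**Proposition 2.** *Fix $z\in\mathbb C^n$ with $\|z\|\le2$. With probability at least $1-c/N$,*

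$$\|\nabla f(z)-G(z)\|_\infty\le C\sqrt{\log(Nn)/N}.$$

*Proof.* Let $P$ be the orthogonal projection onto $\operatorname{span}\{x,z\}$. Write

$$g=\nabla f(z)=\frac1N\sum_iw_ia_i,\qquad w_i=(|a_i^*z|^2-y_i^2)\,a_i^*z .$$

The weight $w_i$ depends only on $Pa_i$, and $\mathbb E[Pg]=G(z)$ by (6).

The coordinates of $w_iPa_i$ in an orthonormal basis of the range of $P$, and also $|w_i|^2$, are polynomials in at most four real Gaussians. Their degrees and coefficients are bounded. Apply Lemma 1 to their real and imaginary parts. Except with probability $c/N$,

$$\|Pg-G(z)\|\le C\sqrt{\log N/N},\qquad\sigma^2:=\frac1{N^2}\sum_i|w_i|^2\le\frac CN .$$

The vectors $(I-P)a_i$ are independent of the $Pa_i$. Given the latter, each entry of $(I-P)g$ is a circular complex Gaussian of variance at most $\sigma^2$. Its modulus exceeds $\sigma\sqrt{\log(Nn)}$ with probability at most $1/(Nn)$. A union bound over the $n$ entries finishes the proof. ∎

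#### 3) Completion of the proof

We first show that $T\subseteq S^1$ except with probability $c/N$. This is automatic if $T\subseteq S^0$, so assume otherwise.

Apply Proposition 1 to block 2 with $S=S^0$ and $\delta=\gamma/16$. Condition on an outcome in which $z=x^0$ satisfies (10). By (6),

$$|G(z)_l|=|x^*z||x_l|\ge\frac{\gamma}{2\sqrt k}\quad(l\in T\setminus S^0),\qquad |G(z)_l|\le2|z_l|\le\frac{\gamma}{8\sqrt k}\quad(l\notin T).$$

Block 3 is independent of $z$, and $N\ge Ck\log(Nn)$. By Proposition 2, every entry of $\nabla f_3(z)$ is within $\gamma/(8\sqrt k)$ of its mean, except with probability $c/N$.

Then each entry indexed by $T\setminus S^0$ is strictly larger in modulus than every entry outside $T$. Since $|T|\le k$, all of $T\setminus S^0$ is selected, and so $T\subseteq S^1$.

Now condition on $S^1$, and apply Lemma 2 to block 4 on $\mathbb C^{S^1}$, whose dimension is at most $2k$. This subspace contains $x$. Except with probability $2/N$, every minimizer $x^1$ therefore satisfies

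$$0=f_4(x)\ge f_4(x^1)\ge\tfrac12F(x^1)\ge\tfrac14\|x^1(x^1)^*-xx^*\|_F^2 .$$

Hence $x^1=e^{\mathrm j\phi}x$. ∎

### C. Proof of Theorem 3

We may take $\gamma\le1$. We check that (7), with $C$ large, implies the hypotheses on $N=\lfloor m/4\rfloor$ in Theorems 1 and 2.

The $\lceil0.999n\rceil$ largest entries of $x$ carry at least $0.999$ of its energy. So $\bar s\le0.9995n$ when $n\ge2000$, and for every $n$,

$$\bar s^2\log(en/\bar s)\le C\big(\bar s^2\log(n/\bar s)+1\big).$$

Next, (7) gives $N\ge C_0k\log^3(ek)$ with $C_0$ as large as we wish. The function $t/\log^3t$ increases for $t\ge e^3$, so

$$N/\log^3N\ge C_0k/(4+\log C_0)^3 .$$

Both theorems thus apply. The set $S^0$ depends only on block 1, so we may condition on it when using Theorem 2. The total failure probability is at most $c/m$. ∎

## IV. Discussion

### A. Partitioning

Like the proof in [1], ours requires fresh samples for each operation. We make no claim about the version of SPR that reuses all samples.

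Partitioning has a consequence that [1] does not address. The argument there uses the fact that the gradient at $x^0$ vanishes on $S^0$. This holds for $\nabla f_2$, but the matching step uses $\nabla f_3$. Indices in $S^0\setminus T$ can therefore compete for the $k$ available places. Steps 2 and 3 in the proof of Proposition 1 show that they do not displace any missing index of $T$.

A smaller repair occurs in Theorem 1. The sum $\sum_{l\in I}|a_{1l}|$ has subgaussian norm $O(\sqrt{\bar s})$ only after centering.

### B. Sampling Complexity

The term $k\log^3k$ is needed only in Step 3 of Proposition 1. Suppose that the matching step ranks only the indices outside $S^0$, where $G(x^0)_l=0$ for $l\notin T$. Then Steps 2 and 3 can be deleted, and a small constant $\varepsilon$ suffices in Step 1. The remaining proof gives the conclusion of Theorem 3 for this variant whenever

$$m\ge C\max\{\bar s^2\log(n/\bar s),\ k\log n\}.$$

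### C. Local Minimizers

SPR is defined through global minimizers, and Theorem 3 needs nothing more. The landscape analysis in [1] has a second purpose, which is to justify computing them by local search. The following statement, proved in the Appendix, serves that purpose.

**Proposition 3.** *Fix $S$ with $|S|\le2k$ and $\|x_S\|^2\ge9/10$. If $N\ge Ck\log N$, then with probability at least $1-c/N$, every second-order critical point of $f$ on $\mathbb C^S$ is a global minimizer on $\mathbb C^S$.*

Theorem 3 therefore remains true if steps 2 and 4 return arbitrary local minimizers.

## V. Conclusion

Exact recovery by partitioned SPR follows from Bernstein's inequality, a one-sided bound on the loss, and the unitary invariance of the Gaussian law. Extending the guarantee to the unpartitioned algorithm would require control of the dependence between $S^0$, $x^0$ and the gradient, which this proof does not provide.

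## Appendix: Proof of Proposition 3

We adapt the second-order argument of McRae [9] to a subspace that need not contain $x$.

Write $\mathbb E_N$ for the average over the block. We use [7, Lemma 21]: for a fixed unit vector $p\in\mathbb C^d$ and $\varepsilon\in(0,1)$, if $N\ge C(\varepsilon)d\log(ed)$, then with probability at least $1-c(\varepsilon)/N$,

$$\big\|\mathbb E_N\big[|a^*p|^2aa^*\big]-I-pp^*\big\|\le\varepsilon. \tag{12}$$

Keep the notation $\rho,\tau,v,z_\star$ of Proposition 1; formula (11) holds for the present $S$ as well. Put $u=x_S/\sqrt\rho$, and let $\varepsilon$ be a small absolute constant. On $\mathbb C^{S\cup T}$, assume that (12) holds for $p=x$ and $p=u$, and that (9) holds with factor $1-\varepsilon$.

With $\zeta=a^*z$ and $r=|\zeta|^2-y^2$, the second derivative of $f$ along $h$ is

$$f''(z)[h]=\mathbb E_N\big[4(\Re\,\bar\zeta a^*h)^2+2r|a^*h|^2\big]. \tag{13}$$

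*Location.* Let $z$ be second-order critical. Then $z\ne0$ by (12) and (13), and $\mathbb E_N[r\bar\zeta a^*h]=0$ for all $h\in\mathbb C^S$. Put

$$t=\|z\|^2,\qquad h=u-(z^*u/t)z,\qquad \beta=\|h\|^2=u^*h\in[0,1].$$

Stationarity along $z$ says that $\mathbb E_N|\zeta|^4=\mathbb E_N[y^2|\zeta|^2]$. By (9) and (12),

$$2t\le1+\rho-\rho\beta+O(\varepsilon). \tag{14}$$

Adding (13) for $h$ and $\mathrm jh$ gives $\mathbb E_N[(2r+y^2)|a^*h|^2]\ge0$. Stationarity also gives $\mathbb E_N[r|a^*h|^2]=\mathbb E_N[r|a^*u|^2]$. So (12) yields

$$0\le2t(2-\beta)-2(1+\rho)+\beta+\rho\beta^2+O(\varepsilon). \tag{15}$$

Substituting (14) into (15) gives $\rho\beta(3-2\beta)\le O(\varepsilon)$. Hence $\beta=O(\varepsilon)$, and then (14) and (15) give $t=\tau+O(\varepsilon)$. After a change of phase, $z$ lies in the real subspace $\mathcal W=\{z\in\mathbb C^S:u^*z\in\mathbb R\}$, within $O(\sqrt\varepsilon)$ of $z_\star$.

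*Uniqueness.* Rewrite (13), for arbitrary $z,h\in\mathbb C^S$, as

$$f''(z)[h]=\mathbb E_N\big[6(\Re\,\bar\zeta a^*h)^2+2(\Im\,\bar\zeta a^*h)^2-2y^2|a^*h|^2\big].$$

The real and imaginary parts each have the form $a^*Ha$ with $H$ Hermitian of rank at most two. By (9) and (12),

$$f''(z)[h]\ge F''(z)[h]-O(\varepsilon)\|h\|^2\qquad\text{whenever }\|z\|\le2 .$$

For $h\in\mathcal W$, formula (11) gives

$$F''(z_\star)[h]=8\tau(u^*h)^2+2\rho\big(\|h\|^2-(u^*h)^2\big)\ge\|h\|^2 .$$

The Hessian of $F$ is Lipschitz on $\{\|z\|\le2\}$ with an absolute constant. So for small $\varepsilon$, the function $f$ is strictly convex on a ball in $\mathcal W$ centered at $z_\star$, of radius independent of $\varepsilon$.

This ball contains every second-order critical point up to phase, and it contains at most one critical point. A global minimizer exists by (9) and is second-order critical, which proves the claim. ∎
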